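\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{outline}{Outline}

\begin{document}

\title[The capacity-volume deficit and the ADM mass]{An elementary proof that the capacity-volume deficit detects the ADM mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Jauregui defined a total mass for asymptotically flat 3-manifolds from the deficit in the isocapacitary inequality. Under sign hypotheses, he showed that it is at least the ADM mass, and that the opposite bound holds along coordinate balls or when the end is harmonically flat. We give short proofs of all three results. For balls, one radial test function and one radial vector field determine the capacity up to an error tending to zero. No geometric flow, isoperimetric estimate, or elliptic theory is used, and the hypotheses on the sign of the scalar curvature and on the boundary turn out to be unnecessary.
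\end{abstract}

\maketitle

\section{Introduction}
The total mass of an asymptotically flat (AF) 3-manifold $(M,g)$ is usually measured by the flux integral of Arnowitt, Deser, and Misner \cite{ADM},
\begin{equation}
\label{eqn_adm}
m_{ADM}(M,g)=\lim_{r\to\infty}\frac{1}{16\pi}\int_{S_r}(\partial_i g_{ij}-\partial_j g_{ii})\frac{x^j}{|x|}\,dA_0 .
\end{equation}
Here $S_r=\{|x|=r\}$ in an AF chart, and $dA_0$ is Euclidean area. By work of Bartnik \cite{Ba} and Chru\'sciel \cite{Chr}, the limit is finite and is the same in every such chart.

Huisken \cite{Hui} proposed to detect the mass without differentiating $g$, through the failure of the Euclidean isoperimetric inequality on large regions. Jauregui \cite{J} did the same with capacity in the role of area. Call a function $\psi$ \emph{admissible} for a compact set $K\supseteq\partial M$ if it is locally Lipschitz, is zero on $K$, and tends uniformly to $1$ at infinity. The \emph{capacity} and \emph{volume radius} of $K$ are
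$$\capac(K)=\inf_{\psi\text{ admissible}}\frac{1}{4\pi}\int_M|\nabla\psi|_g^2\,dV_g,\qquad v(K)=\left(\frac{3|K|_g}{4\pi}\right)^{1/3},$$
where $|K|_g$ is the volume. In Euclidean space they are related by a classical inequality (see \cite{PS} or \cite[section 2.2]{Maz}).

\begin{thm}[Poincar\'e--Faber--Szeg\H{o}]
\label{thm_isocap}
Every compact subset $K$ of Euclidean $\R^3$ satisfies $\capac(K)\geq v(K)$.
\end{thm}

By an \emph{exhaustion} we mean a sequence of compact sets $K_j$ such that each compact subset of $M$ lies in $K_j$ for all large $j$.

\begin{definition}[Jauregui \cite{J}]
The \emph{capacity-volume mass} of an AF 3-manifold is the following supremum over exhaustions:
\begin{equation}
\label{eqn_mcv}
m_{CV}(M,g)=\sup_{\{K_j\}}\limsup_{j\to\infty}\big[v(K_j)-\capac(K_j)\big].
\end{equation}
\end{definition}
Two formulas for $m_{CV}$ are given in \cite{J}; Lemma \ref{lemma_mcv} checks that they agree.

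The purpose of this note is to give elementary proofs of the main results of \cite{J}, namely Theorems 5, 6, and 7 and Corollary 8 there. Let $B_r$ denote the compact region enclosed by $S_r$. The first result is the lower bound.

\begin{thm}
\label{thm_lb}
For every AF 3-manifold $(M,g)$ and every AF chart,
$$\liminf_{r\to\infty}\big[v(B_r)-\capac(B_r)\big]\geq m_{ADM}(M,g).$$
Consequently $m_{CV}(M,g)\geq m_{ADM}(M,g)$.
\end{thm}

The second is the matching upper bound along balls.

\begin{thm}
\label{thm_ub}
For every AF 3-manifold $(M,g)$ and every AF chart,
$$\limsup_{r\to\infty}\big[v(B_r)-\capac(B_r)\big]\leq m_{ADM}(M,g).$$
\end{thm}

In \cite{J}, Theorem \ref{thm_lb} requires nonnegative scalar curvature near infinity, and Theorem \ref{thm_ub} requires nonnegative scalar curvature everywhere, with $\partial M$ empty or minimal. The statement above confirms the expectation in \cite[section 3]{J} that the lower bound needs no sign condition.

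The third result allows arbitrary exhaustions.

\begin{thm}
\label{thm_HF}
Let $(M,g)$ be an AF 3-manifold with ADM mass $m\geq0$. Suppose that $g$ is harmonically flat at infinity or, more generally, that in some AF chart
\begin{equation}
\label{eqn_AS}
g_{ij}=\left(1+\frac{2m}{|x|}\right)\delta_{ij}+o(|x|^{-1}).
\end{equation}
Then $m_{CV}(M,g)\leq m$.
\end{thm}

The positive mass theorem \cite{SY,W} states that $m_{ADM}\geq0$ when the scalar curvature is nonnegative and $\partial M$ is empty or minimal. So Theorems \ref{thm_lb} and \ref{thm_HF} give:

\begin{cor}
If $(M,g)$ is harmonically flat at infinity and $m_{ADM}(M,g)\geq 0$, then $m_{CV}(M,g)=m_{ADM}(M,g)$. The sign condition on the mass holds, in particular, if the scalar curvature is nonnegative and $\partial M$ is empty or minimal.
\end{cor}

The earlier proofs of the first two theorems rest on the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. Jauregui obtains the lower bound from the capacity estimate of Bray and Miao \cite{BM} and the expansions of Fan, Shi, and Tam \cite{FST}. For the upper bound he applies an isoperimetric estimate from \cite{JL} to the level sets of the capacitary potential, which calls for uniform control of the potential and two of its derivatives. Benatti, Fogagnolo, and Mazzieri \cite{BFM} later proved $m_{CV}=m_{ADM}$ for general asymptotics, assuming nonnegative scalar curvature, empty or minimal boundary, and $H_2(M,\partial M;\mathbb{Z})=0$. They use an estimate of Bray--Miao type and the equality of the isoperimetric and ADM masses. Benatti \cite{Ben} and Benatti and Fogagnolo \cite{BF} treat weaker asymptotics, including \eqref{eqn_AS}, again in nonnegative scalar curvature. The upper bound for arbitrary exhaustions together with general asymptotics, which is a conjecture in \cite{J}, is not reproved here.

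Our observation is that for balls no geometric inequality is needed. Terms quadratic in $g-\delta$ are too small to affect the limit. The Dirichlet and Thomson principles, applied with the Euclidean potential and its lines of force, give upper and lower bounds for $\capac(B_r)$ that differ only by such terms. What remains is linear in $g-\delta$, and averaging over spheres reduces it to one-variable calculus.

Bracketing a capacity by these two principles is classical \cite{PS}. The volume expansion \eqref{eqn_vol} is due to Fan, Shi, and Tam \cite{FST}; we rederive it in a few lines. Integrations by parts related to Lemma \ref{lemma_mass} underlie the $C^0$ masses of Burkhardt-Guim \cite{BG} and Mazurowski and Yao \cite{MY}, and Yu's formula for the isoperimetric deficit of balls \cite{Yu}. Our proof of Theorem \ref{thm_HF} keeps Jauregui's strategy of comparison with Euclidean space, and shortens it by working with test functions instead of potentials.

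\begin{outline}
Section \ref{sec_background} expresses the mass and the volume through spherical averages of the metric. Theorems \ref{thm_lb} and \ref{thm_ub} are proved in sections \ref{sec_lb} and \ref{sec_ub}. Section \ref{sec_HF} proves Theorem \ref{thm_HF}, and is the only place where Theorem \ref{thm_isocap} is used.
\end{outline}

\section{Definitions and lemmas}
\label{sec_background}

\begin{definition}
Let $(M,g)$ be a smooth, connected Riemannian 3-manifold with compact, possibly empty, boundary. It is \emph{asymptotically flat} if its scalar curvature is integrable and the complement of some compact set has a chart onto the exterior of a ball in $\R^3$ in which $g_{ij}=\delta_{ij}+\sigma_{ij}$, with
$$|\sigma|+|x||\partial\sigma|+|x|^2|\partial^2\sigma|=O(|x|^{-\tau})\qquad\text{for some }\tau>\tfrac12 .$$
\end{definition}

Fix such a chart, and write $m=m_{ADM}(M,g)$, $s=|x|$, $\nu=x/s$, and $\partial_s=\nu^i\partial_i$. Traces, divergences, averages, and the measure $dx$ are Euclidean. All $o(\cdot)$ terms are uniform in the direction $\nu$. Since $2\tau>1$,
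\begin{equation}
\label{eqn_quad}
|\sigma|^2=o(s^{-1}).
\end{equation}
Hence Taylor expansion gives
\begin{equation}
\label{eqn_taylor}
\sqrt{\det g}=1+\tfrac12\tr\sigma+o(s^{-1}),\qquad g^{ij}=\delta_{ij}-\sigma_{ij}+o(s^{-1}).
\end{equation}
We use the following notation.
\begin{itemize}
\item $a(s)$ is the average of $\sigma(\nu,\nu)$ over $S_s$.
\item $b(s)$ is the average of $\frac12\big(\tr\sigma-\sigma(\nu,\nu)\big)$ over $S_s$. Thus $\tr\sigma$ has average $a+2b$.
\item $q=\frac12\tr\sigma-\sigma(\nu,\nu)$. Its average over $S_s$ is $b-\frac a2$.
\item $\mu_r$ is the measure $d\mu_r=\frac{r^2}{4\pi s^4}\,dx$ on $\{s\geq r\}$.
\end{itemize}
In polar coordinates one finds
\begin{equation}
\label{eqn_mu}
\int d\mu_r=r,\qquad\int s^{-1}\,d\mu_r=\frac12 .
\end{equation}
In particular, the $\mu_r$-integral of a fixed function that is $o(s^{-1})$ tends to zero as $r\to\infty$.

\begin{lemma}
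\label{lemma_mass}
As $s\to\infty$,
$$a=(sb)'+\frac{2m}{s}+o(s^{-1}).$$
\end{lemma}
\begin{proof}
Let $X^i=\sigma_{ij}\nu^j$. Since $\partial_i\nu^j=(\delta_{ij}-\nu^i\nu^j)/s$, the integrand in \eqref{eqn_adm} equals
$$\Div X-\frac{\tr\sigma-\sigma(\nu,\nu)}{s}-\partial_s\tr\sigma .$$
The flux of $X$ through $S_s$ is $4\pi s^2a$. Applying the divergence theorem on an annulus and differentiating in the outer radius gives $\int_{S_s}\Div X\,dA_0=4\pi(s^2a)'$. Therefore \eqref{eqn_adm} says that
\[
m+o(1)=\frac14\Big[(s^2a)'-2sb-s^2(a+2b)'\Big]=\frac s2\Big[a-(sb)'\Big].\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemma_main}
As $r\to\infty$,
\begin{align}
v(B_r)&=r+\frac{r\,b(r)}{2}+\frac m2+o(1),\label{eqn_vol}\\
\int q\,d\mu_r&=\frac{r\,b(r)}{2}-\frac m2+o(1).\label{eqn_q}
\end{align}
In particular,
\begin{equation}
\label{eqn_key}
r+\int q\,d\mu_r=v(B_r)-m+o(1).
\end{equation}
\end{lemma}
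\begin{proof}
Eliminating $a$ by Lemma \ref{lemma_mass}, we have
\begin{align}
s^2\left(b+\frac a2\right)&=\frac12(s^3b)'+ms+o(s),\label{eqn_in}\\
s^{-2}\left(b-\frac a2\right)&=-\frac12\left(\frac bs\right)'-\frac{m}{s^3}+o(s^{-3}).\label{eqn_out}
\end{align}
Fix a large $r_0$. By \eqref{eqn_taylor} and \eqref{eqn_in},
\begin{align*}
v(B_r)^3&=v(B_{r_0})^3+3\int_{r_0}^r s^2\left(1+b+\frac a2+o(s^{-1})\right)ds\\
&=r^3\left(1+\frac{3b(r)}2+\frac{3m}{2r}+o(r^{-1})\right).
\end{align*}
Since $b(r)^2=o(r^{-1})$ by \eqref{eqn_quad}, taking cube roots gives \eqref{eqn_vol}. Next,
$$\int q\,d\mu_r=r^2\int_r^\infty s^{-2}\left(b-\frac a2\right)ds,$$
so \eqref{eqn_q} follows from \eqref{eqn_out} and the fact that $b(s)/s\to0$.
\end{proof}

The last lemma only serves to match \eqref{eqn_mcv} with the other formula for $m_{CV}$ in \cite{J}.

\begin{lemma}
\label{lemma_mcv}
For any exhaustion, with $c_j=\capac(K_j)$ and $d_j=v(K_j)-c_j$,
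$$\limsup_{j\to\infty}\frac{|K_j|_g-\frac{4\pi}{3}c_j^3}{4\pi c_j^2}=\limsup_{j\to\infty}d_j .$$
\end{lemma}
\begin{proof}
On the end $g$ is uniformly equivalent to $\delta$, so $\capac(B_r)$ is comparable to $r$. Capacity is monotone under inclusion, so $c_j\to\infty$. The quotient on the left is $F_j(d_j)$, where $F_j(t)=\big((c_j+t)^3-c_j^3\big)/(3c_j^2)$. Each $F_j$ is increasing, and $F_j(t)\to t$ for fixed $t\in\R$. So the left side is at most $t$ if $\limsup d_j<t$, and at least $t$ if $\limsup d_j>t$.
\end{proof}

\section{Lower bound on $m_{CV}$}
\label{sec_lb}

Here we need to bound the capacity from above, and one test function is enough.

\begin{proof}[Proof of Theorem \ref{thm_lb}]
The function $1-r/s$, extended by zero to $B_r$, is admissible for $B_r$. Its partial derivatives are $r\nu^i/s^2$. Using \eqref{eqn_taylor}, \eqref{eqn_mu}, and \eqref{eqn_key} in turn,
\begin{align*}
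\capac(B_r)&\leq\int g^{ij}\nu^i\nu^j\sqrt{\det g}\;d\mu_r=\int\big(1+q+o(s^{-1})\big)\,d\mu_r\\
&=r+\int q\,d\mu_r+o(1)=v(B_r)-m+o(1).
\end{align*}
This is the first claim. The second follows because balls with radii tending to infinity form an exhaustion.
\end{proof}

\section{Upper bound along coordinate balls}
\label{sec_ub}

Now we need to bound the capacity from below. We use only that an admissible function goes from $0$ to $1$ along every coordinate ray.

\begin{proof}[Proof of Theorem \ref{thm_ub}]
Let $\psi$ be admissible for $B_r$, and on $\{s\geq r\}$ define the vector field
$$Y=\frac{r}{s^2\sqrt{\det g}}\,\partial_s .$$
Expanding $|\nabla\psi-Y|_g^2\geq0$ gives $|\nabla\psi|_g^2\geq2\,d\psi(Y)-|Y|_g^2$ almost everywhere. Since $dV_g=\sqrt{\det g}\,dx$, this reads
$$\frac1{4\pi}|\nabla\psi|_g^2\,dV_g\geq\frac{r}{2\pi}\,\frac{\partial_s\psi}{s^2}\,dx-\frac{g(\nu,\nu)}{\sqrt{\det g}}\,d\mu_r .$$
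Integrate over $\{r\leq s\leq R\}$. Because $\psi=0$ on $S_r$, in polar coordinates the first term on the right contributes $2r$ times the average of $\psi$ over $S_R$. This tends to $2r$ as $R\to\infty$. The second term does not involve $\psi$. We take the infimum over $\psi$, and again use \eqref{eqn_taylor}, \eqref{eqn_mu}, and \eqref{eqn_key}:
\begin{align*}
\capac(B_r)&\geq2r-\int\frac{g(\nu,\nu)}{\sqrt{\det g}}\,d\mu_r=2r-\int\big(1-q+o(s^{-1})\big)\,d\mu_r\\
&=r+\int q\,d\mu_r+o(1)=v(B_r)-m+o(1).\qedhere
\end{align*}
\end{proof}

\subsection{Expansion of the capacity}
Together, the two theorems say that $v(B_r)-\capac(B_r)\to m$. With \eqref{eqn_vol}, this extends the expansion in \cite[section 4.1]{J} to all AF metrics. The function denoted there by $\beta(r)$ equals $r^2b(r)+o(r)$.

\begin{cor}
In any AF chart of an AF 3-manifold of ADM mass $m$,
$$\capac(B_r)=r+\frac{r\,b(r)}{2}-\frac m2+o(1).$$
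\end{cor}

\section{Upper bound on $m_{CV}$ for harmonically flat ends}
\label{sec_HF}

An AF metric is \emph{harmonically flat at infinity} if, in some chart on the end, $g_{ij}=U^4\delta_{ij}$ for a Euclidean harmonic function $U>0$ tending to $1$. The expansion of $U$ in spherical harmonics has the form $U=1+c/s+O(s^{-2})$ and may be differentiated termwise. So the chart is AF, \eqref{eqn_adm} gives $c=m/2$, and \eqref{eqn_AS} holds.

\begin{proof}[Proof of Theorem \ref{thm_HF}]
Fix $\epsilon>0$ and set $u=1+\frac{m-\epsilon}{2s}$. By \eqref{eqn_AS},
$$\sqrt{\det g}\,g^{ij}=\left(1+\frac ms\right)\delta_{ij}+o(s^{-1}),\qquad\sqrt{\det g}=1+\frac{3m}{s}+o(s^{-1}).$$
Thus there is an $r_0$ such that, for $s\geq r_0$,
\begin{equation}
\label{eqn_compare}
\sqrt{\det g}\,g^{ij}\geq u^2\delta_{ij}\ \text{ as quadratic forms},\qquad\sqrt{\det g}\leq1+\frac{3(m+\epsilon)}{s}.
\end{equation}
Let $K\supseteq B_{r_0}$ be compact. Using the chart, form the compact set
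$$K'=(K\setminus B_{r_0})\cup\{|x|\leq r_0\}\subset\R^3,$$
and let $\rho$ be its Euclidean volume radius. We compare both $\capac(K)$ and $v(K)$ with $\rho$.

Let $\psi$ be admissible for $K$, and regard it as a function on $\R^3$ that vanishes on $K'$. Then $u\psi$ is admissible for $K'$. Write $D$ for the Euclidean gradient. Since $u$ is harmonic away from the origin, almost everywhere we have
$$u^2|D\psi|^2=|D(u\psi)|^2-\Div(\psi^2u\,Du).$$
The flux of $\psi^2u\,Du$ through $S_R$ tends to $-2\pi(m-\epsilon)$ as $R\to\infty$. So by \eqref{eqn_compare} and Theorem \ref{thm_isocap},
$$\frac1{4\pi}\int_M|\nabla\psi|_g^2\,dV_g\geq\frac1{4\pi}\int_{\R^3}|D(u\psi)|^2\,dx+\frac{m-\epsilon}2\geq\rho+\frac{m-\epsilon}{2}.$$
Taking the infimum over $\psi$,
\begin{equation}
\label{eqn_cap_K}
\capac(K)\geq\rho+\tfrac12(m-\epsilon).
\end{equation}

For the volume, note that $K'\setminus\{s\leq\rho\}$ and $\{s\leq\rho\}\setminus K'$ have equal measure. We have $1/s\leq1/\rho$ on the first set and $1/s\geq1/\rho$ on the second, so
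$$\int_{K'}\frac{dx}{s}\leq\int_{\{s\leq\rho\}}\frac{dx}{s}=2\pi\rho^2 .$$
As $m+\epsilon>0$, \eqref{eqn_compare} now gives $|K|_g\leq|B_{r_0}|_g+\frac{4\pi}3\rho^3+6\pi(m+\epsilon)\rho^2$. Hence
\begin{equation}
\label{eqn_vol_K}
v(K)^3\leq v(B_{r_0})^3+\rho^3+\tfrac92(m+\epsilon)\rho^2\leq\left(\rho+\tfrac32(m+\epsilon)\right)^3,
\end{equation}
where the last step holds once $\frac{27}{4}(m+\epsilon)^2\rho\geq v(B_{r_0})^3$.

Along any exhaustion, $K_j$ eventually contains $B_{r_0}$, and the corresponding radii $\rho_j$ tend to infinity. By \eqref{eqn_cap_K} and \eqref{eqn_vol_K}, $v(K_j)-\capac(K_j)\leq m+2\epsilon$ for all large $j$. Therefore $m_{CV}(M,g)\leq m+2\epsilon$, and we let $\epsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} R. Arnowitt, S. Deser, and C. W. Misner, \emph{Coordinate invariance and energy expressions in general relativity}, Phys. Rev. \textbf{122} (1961), 997--1006.

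\bibitem{Ba} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{Ben} L. Benatti, \emph{The equivalence of isocapacitary notions of mass}, arXiv:2511.11155.

\bibitem{BF} L. Benatti and M. Fogagnolo, \emph{An isoperimetric characterization of a new ADM-like mass for $C^0$-asymptotically flat manifolds}, arXiv:2608.27103.

\bibitem{BFM} L. Benatti, M. Fogagnolo, and L. Mazzieri, \emph{Nonlinear isocapacitary concepts of mass in 3-manifolds with nonnegative scalar curvature}, SIGMA \textbf{19} (2023), Paper 091.

\bibitem{BM} H. Bray and P. Miao, \emph{On the capacity of surfaces in manifolds with nonnegative scalar curvature}, Invent. Math. \textbf{172} (2008), 459--475.

\bibitem{BG} P. Burkhardt-Guim, \emph{ADM mass for $C^0$ metrics and distortion under Ricci--DeTurck flow}, J. Reine Angew. Math. \textbf{806} (2024), 187--245.

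\bibitem{Chr} P. Chru\'sciel, \emph{Boundary conditions at spatial infinity from a Hamiltonian point of view}, Topological Properties and Global Structure of Space-Time (Erice, 1985), Plenum, New York, 1986, 49--59.

\bibitem{FST} X.-Q. Fan, Y. Shi, and L.-F. Tam, \emph{Large-sphere and small-sphere limits of the Brown--York mass}, Comm. Anal. Geom. \textbf{17} (2009), 37--72.

\bibitem{Hui} G. Huisken, \emph{An isoperimetric concept for mass and quasilocal mass}, Oberwolfach Rep. \textbf{3} (2006), 87--88.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{J} J. L. Jauregui, \emph{ADM mass and the capacity-volume deficit at infinity}, arXiv:2002.08941.

\bibitem{JL} J. L. Jauregui and D. A. Lee, \emph{Lower semicontinuity of mass under $C^0$ convergence and Huisken's isoperimetric mass}, J. Reine Angew. Math. \textbf{756} (2019), 227--257.

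\bibitem{MY} L. Mazurowski and X. Yao, \emph{A positive mass theorem for continuous metrics}, arXiv:2606.19123.

\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Annals of Mathematics Studies 27, Princeton University Press, 1951.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{W} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem{Yu} H. Yu, \emph{Isoperimetry for asymptotically flat $n$-manifolds with positive mass}, arXiv:2612.33096.

\end{thebibliography}

\end{document}
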